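\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}

\title[Failure and robustness of policy iteration]{Failure and Robustness of Continuous-Time Policy Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Policy iteration (PI) for continuous-time nonlinear systems is commonly stated to converge to the optimal value function whenever the Hamilton-Jacobi-Bellman equation has a smooth solution. This paper shows that the statement is false, even if every iterate is exact, smooth and globally stabilizing. For planar single-input systems, convergence is guaranteed if and only if the drift and the input field are everywhere parallel. Nonconvergent runs exist in every controllable single-input linear-quadratic problem of dimension at least two. In one planar linear-quadratic problem they start arbitrarily close to the optimal policy in the $C^\infty$ topology. Analyticity restores the local theory: in any dimension, PI is shown to be quadratically convergent and input-to-state stable near the optimal policy, in a fixed space of holomorphic policies. A polynomial example in which PI fails from a linear initial policy is also given.
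\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Policy iteration (PI) was introduced by Howard \cite{Howard} for Markov decision processes, and was carried over to differential equations in the 1960s \cite{LL,Kleinman}. It replaces the Hamilton-Jacobi-Bellman (HJB) equation by a sequence of linear equations: one computes the cost of the current feedback law, and then takes the greedy feedback law for that cost. Through the work of Saridis and Lee \cite{SL}, and its Galerkin and neural network versions \cite{BSW,AL}, PI became the basis of continuous-time adaptive dynamic programming (ADP) \cite{JJbook}. Since ADP never performs a step exactly, two questions are fundamental. Does PI converge to the optimum, and does the convergence survive errors?

The first question is often regarded as settled. The costs decrease, so they have a limit, and this limit is stated to be the optimal cost in, for instance, \cite[Theorem 2.1]{JJ} and \cite[Section 4.1]{Meng}; see also \cite[Theorem 3.1.4]{JJbook}. To identify the limit, however, one has to pass to the limit in the gradients. Kundu and Kunisch \cite{KK} and Lee and Sutton \cite{LS} therefore impose additional hypotheses on the iteration, and \cite{KK} describes the verification of its hypotheses as an open issue. Ehring, Azmi and Haasdonk \cite{EAH} give conditions under which every step is well posed and smooth. Convergence with rates is known when the equation contains a diffusion \cite{KSS,Gomes} or a numerical viscosity \cite{TTZ,CK}, but those results do not cover the original algorithm.

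The second question was put forward by Bian and Jiang \cite{BJ}. They treated a dynamic programming algorithm as a dynamical system with a disturbance input, proved robustness of value iteration for linear-quadratic (LQ) problems, and listed robust PI and nonlinear ADP with approximation errors as topics for future work. Pang, Bian and Jiang \cite{PBJ} later proved that PI over \emph{linear} policies in the LQ problem is input-to-state stable (ISS) for small disturbances. That iteration is finite-dimensional. Over nonlinear policies, PI is a Newton method \cite{PB} that loses one derivative at each step.

In this paper, we show that the answers depend on the regularity of the policies. Section \ref{sec:fail} proves that both answers are negative for smooth policies. Take \emph{any} planar single-input problem with a smooth HJB solution whose drift and input field are not everywhere parallel. We modify the optimal policy inside an arbitrarily small disc so that all iterates are smooth and globally stabilizing, while their costs stay away from the optimal cost on an open set (Theorem \ref{thm:main}). Such runs also exist in every controllable single-input LQ problem of dimension at least two. In one LQ problem the modification can be arbitrarily small in every $C^r$ norm (Corollary \ref{cor:LQ}). The two convergence statements of \cite{JJ,Meng} just mentioned are therefore false as stated.

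The proof turns the loss of derivatives into a tool. If many iterates share a piece of trajectory, then a perturbation concentrated near that piece is amplified by one derivative at each of these iterates. A negligible change of the initial policy can thus cause a large change of a late iterate. We use such changes to keep the next closed loop away from the optimal trajectories, and to make it share the piece of trajectory too, so that the process continues indefinitely.

Section \ref{sec:robust} proves that both answers are positive for analytic policies near the optimum, for any number of states and inputs and on any prescribed compact set of states (Theorem \ref{thm:iss}). No compactness of the iterates is assumed. Table \ref{tab} compares the three classes of policies. Section \ref{sec:ex} shows that, when a smooth HJB solution is not assumed, PI can fail on an open set even for polynomial data and a linear initial policy.

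\begin{table}[ht]
\centering
\caption{PI over different classes of policies}\label{tab}
\begin{tabular}{l|c|c|c}
\hline
 & Linear (LQ problem) & Analytic & Smooth\\
\hline
Local convergence & Yes \cite{Kleinman} & Yes (Thm.~\ref{thm:iss}) & No (Cor.~\ref{cor:LQ})\\
Local ISS & Yes \cite{PBJ} & Yes (Thm.~\ref{thm:iss}) & No (Cor.~\ref{cor:LQ})\\
Global convergence & Yes \cite{Kleinman} & Open & No (Thm.~\ref{thm:main})\\
\hline
\end{tabular}
\end{table}

{\it Notation:} Smooth means $C^\infty$. The symbol $|\cdot|$ denotes the Euclidean norm or an induced norm. $D$ is the derivative, and $\nabla V=(DV)^T$. The time variable of the control system is $\tau$; the letter $t$ is reserved for a coordinate in the state space. $C$ denotes a positive constant that may change from line to line.

\section{Preliminaries}

\subsection{System description}
Consider the system and cost
\begin{align}
\dot x=f(x)+g(x)u,\qquad \int_0^\infty\big(q(x)+|u|^2\big)\,d\tau,\label{sys}
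\end{align}
where $x\in\R^n$, $u\in\R^m$, the maps $f,g,q$ are smooth, $f(0)=0$, and $q$ is positive definite. A constant input weight can be absorbed into $g$. For a policy $u:\R^n\to\R^m$, let $V^u(x)$ be the cost from the initial state $x$. We call $u$ \emph{admissible} if it is smooth, $u(0)=0$, the origin is globally asymptotically stable for $f+gu$, and $V^u$ is finite and smooth. The following is the classical hypothesis of the subject.

\begin{assumption}\label{as}
The HJB equation $DV\,f+q-\frac14|g^T\nabla V|^2=0$ has a smooth, positive definite and radially unbounded solution $V^*$.
\end{assumption}

Put $u^*=-\frac12g^T\nabla V^*$ and $F=f+gu^*$. Completing the square gives
\begin{align}
DV^*(f+gu)+q+|u|^2=|u-u^*|^2.\label{square}
\end{align}
Hence $V^*$ is a strict Lyapunov function for $F$, the policy $u^*$ is admissible with cost $V^*$, and $V^u\ge V^*$ for every admissible $u$.

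\subsection{Continuous-time PI}
Starting from an admissible $u_0$, PI computes
\begin{align}
V_k=V^{u_k},\qquad u_{k+1}=-\tfrac12g^T\nabla V_k,\qquad k=0,1,\dots.\label{PI}
\end{align}
We call the run \emph{regular} if every $u_k$ is admissible. From $DV_k(f+gu_k)=-q-|u_k|^2$ one obtains the well-known identity
\begin{align}
DV_k(f+gu_{k+1})=-q-|u_{k+1}|^2-|u_{k+1}-u_k|^2.\label{improve}
\end{align}
So if $u_k$ is admissible and $V_k$ is radially unbounded, then $u_{k+1}$ is smooth and globally stabilizing, and $V_{k+1}\le V_k$.

Under Assumption \ref{as}, set $e_k=u_k-u^*$ and $W_k=V_k-V^*$. By \eqref{square}, PI becomes
\begin{align}
W_k=\int_0^\infty|e_k|^2\,d\tau\ \text{ along }\ \dot x=F+ge_k,\qquad e_{k+1}=-\tfrac12g^T\nabla W_k.\label{err}
\end{align}

\section{Failure of PI for smooth policies}\label{sec:fail}

We first study a model iteration on a square. Section \ref{sec:main} shows that it is the local normal form of \eqref{err}.

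\subsection{A model iteration}
Let $Z=[-1,1]^2$, with coordinates $(t,y)$, and let $\mu\in C^\infty(Z)$ satisfy $\mu_0:=\min\mu>0$. Let $\cP$ be the set of $v\in C^\infty(Z)$ that vanish near the three sides $t=1$ and $y=\pm1$. A \emph{$v$-trajectory} is a solution of $dy/dt=v(t,y)$; it exists on $[-1,1]$. Given $v_0\in\cP$, define
\begin{align}
W_j(t,y)=\frac12\int_t^1\mu v_j^2\,ds,\qquad v_{j+1}=-\frac{\partial_yW_j}{\mu},\qquad d_j=v_{j+1}-v_j,\label{model}
\end{align}
where the integral is taken along the $v_j$-trajectory through $(t,y)$. Each $v_j$ lies in $\cP$ and depends continuously on $v_0$ in the $C^\infty$ topology. Its restriction to $\{t\ge t_0\}$ depends only on that of $v_0$. We write $y_j(\cdot)$ for the $v_j$-trajectory through $(0,0)$. The iterates of another initial function $\tilde v_0$ are marked with tildes.

By definition,
\begin{align}
\partial_tW_j+v_j\partial_yW_j+\tfrac12\mu v_j^2=0.\label{eval}
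\end{align}
Replacing $v_j$ by $v_{j+1}$ on the left gives $-\frac12\mu d_j^2$, so $W_{j+1}\le W_j$. Differentiating \eqref{eval} in $y$ gives
\begin{align}
\partial_t(\mu v_{j+1})+\partial_y\big(\mu v_jv_{j+1}-\tfrac12\mu v_j^2\big)=0.\label{cons}
\end{align}
For given $v_j$, this is a linear ordinary differential equation for $\mu v_{j+1}$ along each $v_j$-trajectory. We use repeatedly the uniqueness and the smooth dependence that follow from this. Along a $v_j$-trajectory $\Gamma$, the function $\rho(t)=(\mu d_j)(t,\Gamma(t))$ satisfies, by \eqref{cons},
\begin{align}
\rho'+(\partial_yv_j)\rho=-E_\Gamma,\qquad E_\Gamma:=\frac{d}{dt}\big(\mu(t,\Gamma)\Gamma'\big)-\tfrac12\partial_y\mu(t,\Gamma)\,\Gamma'^2.\label{rho}
\end{align}
The Euler-Lagrange residual $E_\Gamma$ depends only on the curve $\Gamma$.

A \emph{frame} is a pair of smooth functions $\Gamma_0,\Gamma_1$, defined near $t=0$, such that
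\[
\Gamma_0(0)=\Gamma_1(0)=0,\qquad \Gamma_0'(0)\ne\Gamma_1'(0),
\]
and each $E_{\Gamma_i}$ takes both signs on every interval $(0,\ell)$. Frames exist with any two distinct initial slopes: solve the second-order equation $E_\Gamma=e^{-1/t^2}\sin(1/t)$. Given a frame, put $\Gamma_j=\Gamma_{j\bmod2}$. We call $v_0$ \emph{$k$-resonant} if
\begin{align}
v_j(t,\Gamma_j(t))=\Gamma_j'(t)\quad\text{for $t$ near $0$ and }0\le j\le k.\label{res}
\end{align}
In that case $d_j(0,0)\neq0$ for $j<k$.

\subsection{Perturbation of a late iterate}\label{sec:pert}
Fix a frame and a $k$-resonant $v_0$. Write $\Gamma=\Gamma_k$ and $z=y-\Gamma(t)$. Take any $a>0$ so small that \eqref{res} holds for $|t|\le a$, that
\[
R=\{|t|\le a,\ |z|\le a\}\subset[-\tfrac12,\tfrac12]^2,
\]
and that $d_j$ has no zero in $R$ for $j<k$. Choose $c>\max_{j\le k}\max_R|v_j-\Gamma'|$ and $0<\ell\le\min\{a,a/(16c)\}$, and put
\[
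R_0=\{|t|\le\ell,\ |z|\le a/2-c(\ell-t)\}\supset\{|t|\le\ell,\ |z|\le3a/8\}.
\]

We consider families $h$ of smooth functions of $(t,z)\in R$, indexed by a small parameter $\delta>0$. For an integer $p\ge1$, write $h\in\cS_p$ if there are constants $L$ and $C_{\alpha\beta}$, independent of $\delta$, such that for all $\alpha,\beta\geq0$
\[
|\partial_t^\alpha\partial_z^\beta h|\le
\begin{cases}
C_{\alpha\beta}\,\delta^{\min\{1,\,p-\beta\}},&|z|\le L\delta,\\
C_{\alpha\beta}\,\delta,&|z|\ge L\delta.
\end{cases}
\]
Here, and in the next two lemmas, $\partial_t$ is taken at fixed $z$. The class $\cS_p$ is a vector space containing $\cS_{p+1}$. It is stable under $\partial_t$ and under multiplication by fixed smooth functions. Its members are $O(\delta)$ in $C^{p-1}(R)$.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(i)] If $h,w\in\cS_p$, then $zh$, $\int_{-a}^zh\,dz'$ and $hw$ belong to $\cS_{p+1}$.
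\item[(ii)] Let $d\in C^\infty(R)$ have no zero, let $w\in\cS_p$, and let $r\in\cS_{p'}$ with $p'\in\{p,p+1\}$. For small $\delta$, the equation $h(d+w)-\frac12h^2=r$ has a solution $h\in\cS_{p'}$ that vanishes wherever $r$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
For $zh$, use the Leibniz rule and $|z|\le L\delta$ in the inner region. The integral and its $t$-derivatives are $O(\delta)$, and its $z$-derivative is $h$. For $hw$, use the Leibniz rule and
\[
\min\{1,p-\beta_1\}+\min\{1,p-\beta_2\}\ge\min\{1,p+1-\beta_1-\beta_2\},
\]
which holds because $p\ge1$. This proves (i).

For (ii), take $h=rG(d+w,r)$, where $G(s,r)=2/\big(s+\sgn(s)\sqrt{s^2-2r}\big)$. Consider a derivative of $G(d+w,r)-G(d,0)$. By the chain rule, it is an $O(\delta)$ term plus bounded multiples of products of derivatives of $w$ and $r$. By the inequality above, these products obey the bounds of $\cS_p$. Thus $h\in r/d+r\,\cS_p\subset\cS_{p'}+\cS_{p+1}=\cS_{p'}$.
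\end{proof}

The next lemma is the heart of the construction. A thin perturbation of the $k$-th iterate, which need not be small in $C^1$, is produced by a perturbation of $v_0$ that is small in $C^{\lfloor k/2\rfloor}$.

\begin{lemma}\label{lem:real}
Let $h\in\cS_1$ vanish for $t$ outside a fixed compact interval $J\subset(0,\ell)$, and let $\Sigma=\{(t,\Gamma(t)):t\in J\}$. For small $\delta$ there is $\tilde v_0\in\cP$, equal to $v_0$ outside $R$ and for $t\ge\ell$, with the following properties as $\delta\to0$.
\begin{enumerate}
\item[(i)] $\tilde v_0\to v_0$ in $C^{\lfloor k/2\rfloor}(Z)$.
\item[(ii)] $\tilde v_k=v_k+h$ on $R_0$, and $\tilde v_j=v_j$ near $(0,0)$ for $j\le k$. In particular, $\tilde v_0$ is $k$-resonant.
\item[(iii)] For $j\le k$, $\tilde v_j\to v_j$ in $C^\infty$ on compact subsets of $Z\setminus\Sigma$.
\item[(iv)] $\tilde v_{k+1}\to v_{k+1}$ uniformly on compact sets disjoint from the graph of $y_k$.
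\end{enumerate}
\end{lemma}

\begin{proof}
We solve \eqref{cons} backward in $j$. In the coordinates $(t,z)$ it reads
\[
\partial_t(\mu v_{j+1})+\partial_z\big(\mu(v_j-\Gamma')v_{j+1}-\tfrac12\mu v_j^2\big)=0.
\]
Therefore the pair $(v_j+h_j,\,v_{j+1}+h_{j+1})$ satisfies \eqref{cons} on $R$ provided that
\begin{align}
h_j(d_j+h_{j+1})-\tfrac12h_j^2=-(v_j-\Gamma')h_{j+1}-\frac1\mu\,\partial_t\int_{-a}^z\mu h_{j+1}\,dz'.\label{back}
\end{align}
Put $h_k=h$, and define $h_{k-1},\dots,h_0$ from \eqref{back} by Lemma \ref{lem:calc}(ii). If $h_{j+1}\in\cS_p$, then the right-hand side of \eqref{back} is in $\cS_p$, and so is $h_j$. If in addition $k-j$ is even, then \eqref{res} shows that $v_j-\Gamma'$ is $z$ times a smooth function. The right-hand side, and hence $h_j$, is then in $\cS_{p+1}$. Consequently
\[
h_j\in\cS_{1+\lfloor(k-j)/2\rfloor},\qquad h_j=0\ \text{ for }t\notin J.
\]
Let $\tilde v_0=v_0+\chi(z)h_0$, where $\chi\in C_c^\infty((-a,a))$ equals $1$ on $[-a/2,a/2]$. This gives (i).

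To prove (ii), we show by induction that $\tilde v_j=v_j+h_j$ on $R_0$ for $j\le k$. This is true for $j=0$. Suppose it holds for some $j<k$. For small $\delta$ we have $|\tilde v_j-\Gamma'|<c$ on $R_0$, so a $\tilde v_j$-trajectory starting in $R_0$ stays there until $t=\ell$. Both $\tilde v_{j+1}$ and $v_{j+1}+h_{j+1}$ solve \eqref{cons} on $R_0$ with coefficient $\tilde v_j$, and both equal $v_{j+1}$ at $t=\ell$. Hence they coincide on $R_0$.

Part (iii) holds for $j=0$ by the definition of $\cS_1$. Suppose it holds for some $j\le k$. By \eqref{model} and smooth dependence of trajectories,
\begin{align}
\begin{gathered}
\tilde v_{j+1}\to v_{j+1}\ \text{ in $C^\infty$ near every point}\\
\text{whose forward $v_j$-trajectory misses $\Sigma$.}
\end{gathered}\label{miss}
\end{align}
For $j=k$ this gives (iv), since $\Sigma$ lies on the graph of $y_k$. Now let $j<k$. Statement \eqref{miss} applies to all points with $t\ge\ell$. It also applies to all points with $|t|\le\ell$ and $|z|\ge a/4$, because $2c\ell\le a/8$. On $\{|t|\le\ell,\ |z|\le3a/8\}$ we have $\tilde v_{j+1}-v_{j+1}=h_{j+1}$. This proves the convergence of $\tilde v_{j+1}$ on compact subsets of $\{t\ge-\ell\}\setminus\Sigma$. On $\{t\le0\}$, the function $\tilde v_{j+1}$ is obtained by solving \eqref{cons} backward from $t=0$, with coefficients and data that converge in $C^\infty$. Thus (iii) holds for $j+1$.
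\end{proof}

\begin{lemma}\label{lem:steer}
Let $v_0$ be $k$-resonant.
\begin{enumerate}
\item[(i)] For every $s\in\R$, one can choose $h$ in Lemma \ref{lem:real} so that $\tilde v_{k+1}(0,0)=s$ for all small $\delta$.
\item[(ii)] If $v_{k+1}(0,0)=\Gamma_{k+1}'(0)$, one can choose $a$, $\ell$ and $h$ so that $\tilde v_0$ is $(k+1)$-resonant for all small $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\chi_1\in C_c^\infty(\R)$ equal to $1$ near $0$.

To prove (i), let $\beta\in C_c^\infty((0,\ell))$ be nonnegative, and take
\[
h=\frac{\beta'(t)}{1+\beta(t)}\,z\,\chi_1(z/\delta)\in\cS_1.
\]
Put $\Lambda(t)=\exp\int_0^t\partial_yv_k(t',\Gamma(t'))\,dt'$. By \eqref{rho} with $j=k$,
\[
\rho(0)=\Lambda(\ell)\rho(\ell)+\int_0^\ell\Lambda E_\Gamma\,dt.
\]
The curve $\Gamma$ is also a $\tilde v_k$-trajectory on $[0,\ell]$, with $\tilde\Lambda=(1+\beta)\Lambda$ and $\tilde\rho(\ell)=\rho(\ell)$. Hence $\tilde\rho(0)=\rho(0)+\int_0^\ell\beta\Lambda E_\Gamma\,dt$. Since $E_\Gamma$ takes both signs on $(0,\ell)$, the last integral can be given any real value.

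To prove (ii), note that $d_k(0,0)\ne0$, and take $a$ so small that $d_k$ has no zero in $R$. Let $\zeta(t,y)$ be the position at $t=0$ of the $v_k$-trajectory through $(t,y)$. On $R$, $\zeta$ is $z$ times a smooth positive function. The derivative of $\zeta(t,\Gamma_{k+1}(t))$ at $t=0$ is $\Gamma_{k+1}'(0)-\Gamma_k'(0)\ne0$. So there is $\Psi\in C^\infty(\R)$ with $\Psi(0)=0$ such that
\begin{align}
\Psi'(\zeta)\,\partial_y\zeta=\mu\,(v_{k+1}-\Gamma_{k+1}')\quad\text{at $(t,\Gamma_{k+1}(t))$, for $t$ near $0$.}\label{Psi}
\end{align}
The hypothesis gives $\Psi'(0)=0$. Let $\theta(t)$ be smooth, equal to $1$ for $t\le\ell/3$ and to $0$ for $t\ge2\ell/3$. Put
\[
\phi=\theta(t)\Psi(\zeta)\chi_1(\zeta/\delta),\qquad r=\mu^{-1}\theta'(t)\Psi(\zeta)\chi_1(\zeta/\delta).
\]
Both functions have the form $\delta^2\Phi(t,z,z/\delta)$, with $\Phi$ smooth and compactly supported in its last argument. Hence $r$ and $\partial_y\phi$ belong to $\cS_1$. By Lemma \ref{lem:calc}(ii), there is $h\in\cS_1$, vanishing for $t\notin[\ell/3,2\ell/3]$, with
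\[
h(d_k-\partial_y\phi/\mu)-\tfrac12h^2=r.
\]
In the coordinates $(t,y)$ we have $\partial_t\phi+v_k\partial_y\phi=\mu r$. The last equation therefore says that the pair $(v_k+h,\,W_k+\phi)$ satisfies \eqref{eval}. Since $\phi=0$ at $t=\ell$, integration along trajectories gives $\tilde W_k=W_k+\phi$ on $R_0$. Near $(0,0)$ we obtain $\tilde v_{k+1}=v_{k+1}-\Psi'(\zeta)\partial_y\zeta/\mu$. Now \eqref{Psi} gives \eqref{res} for $j=k+1$.
\end{proof}

\subsection{Nonconvergence of the model iteration}

\begin{proposition}\label{prop}
Let $v_0$ be $N$-resonant, and suppose that $y_N<-b<0$ on a compact interval $I\subset[-1,0)$. For every $\varepsilon>0$ there is $\bar v_0\in\cP$, equal to $v_0$ outside $[-\frac12,\frac12]^2$, such that $\|\bar v_0-v_0\|_{C^{\lfloor N/2\rfloor}}<\varepsilon$ and whose iterates satisfy
\[
\bar W_k(t,y)\ge\tfrac12\mu_0y^2\qquad\text{for all }k\ge0,\ t\in I,\ -b\le y\le0.
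\]
\end{proposition}

\begin{proof}
Say that an initial function has property $(H_k)$ if it is $k$-resonant and $y_j<-b$ on $I$ for $N\le j\le k$. Thus $v_0$ has $(H_N)$. We pass from $(H_k)$ to $(H_{k+1})$ by three perturbations, dropping the tildes after each. By Lemma \ref{lem:real}(i)--(iii), if $\delta$ is small enough each time, they preserve $(H_k)$ and have total size less than $2^{-k-1}\varepsilon$ in $C^{\lfloor k/2\rfloor}$.

\emph{Step 1: a barrier.} Consider the linear equation \eqref{rho} along $y_k$ on $[-1,0]$. Choose $\rho_0$ so large that its solution with terminal value $\rho_0$ is positive on $[-1,0]$. Apply Lemma \ref{lem:steer}(i) so that $(\mu\tilde d_k)(0,0)=\rho_0$. By Lemma \ref{lem:real}(iii), the coefficients of \eqref{rho} along $\tilde y_k$ converge uniformly on $[-1,0]$ to those along $y_k$. So after the perturbation, $d_k>0$ along $y_k$ on $[-1,0]$. Let $\gamma$ be a $v_k$-trajectory slightly above $y_k$. Then $\gamma<-b$ on $I$, and
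\begin{align}
y_k(t)<\gamma(t),\qquad v_{k+1}(t,\gamma(t))>\gamma'(t)\qquad\text{for }-1\le t\le0.\label{barrier}
\end{align}

\emph{Step 2: the next resonance.} Keep the curve $\gamma$ fixed. Apply Lemma \ref{lem:steer}(i) with $s=\Gamma_{k+1}'(0)$, and then Lemma \ref{lem:steer}(ii). The result is $(k+1)$-resonant. By Lemma \ref{lem:real}(iii) and (iv), both perturbations preserve \eqref{barrier} when $\delta$ is small.

Now $y_{k+1}(0)=0<\gamma(0)$. Suppose $y_{k+1}-\gamma$ had a zero in $[-1,0)$. At the largest zero its derivative would be positive by \eqref{barrier}, although it is negative to the right of that zero. This is impossible. Hence $y_{k+1}<\gamma<-b$ on $I$, and $(H_{k+1})$ holds.

\emph{Step 3: the limit.} The successive initial functions form a Cauchy sequence in every $C^r(Z)$. Let $\bar v_0$ be the limit. Each iterate depends continuously on the initial function in $C^\infty$, so $\bar y_k\le-b$ on $I$ for all $k\ge N$. Let $t\in I$ and $-b\le y\le0$. The $\bar v_k$-trajectory through $(t,y)$ lies on or above $\bar y_k$, so its position at time $0$ is nonnegative. It thus moves by at least $|y|$ in time at most $1$. The Cauchy-Schwarz inequality gives $\bar W_k(t,y)\ge\frac12\mu_0y^2$. For $k<N$, use $\bar W_k\ge\bar W_N$.
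\end{proof}

\begin{remark}
Building a smooth object by corrections that are ever smaller, yet have large effects at ever later times, is familiar from the Anosov-Katok method \cite{AK}. Here the amplification comes from \eqref{back}.
\end{remark}

The proposition needs a resonant starting point. For $N=0$ this is immediate. The next lemma gives small ones for all $N$ when $\mu$ is constant.

\begin{lemma}\label{lem:seed}
Let $\mu$ be constant and $N\ge0$. Every neighborhood of $0$ in $C^\infty(Z)$ contains a function $v_0$, supported in the interior of $Z$, that is $N$-resonant for some frame with $\Gamma_0'(0)>0$.
\end{lemma}

\begin{proof}
Put $\mathcal{A}[w]=\partial_tw+w\,\partial_yw$. Call $(w_0,\dots,w_N)\in C^\infty(Z)^{N+1}$ a \emph{chain} if consecutive entries satisfy \eqref{cons}. For constant $\mu$ this means
\[
\partial_y\big((w_{j+1}-w_j)^2\big)=2\mathcal{A}[w_{j+1}].
\]

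We claim the following. Given $0<t_1<t_2<1$ and a neighborhood of $0$ in $C^\infty(Z)$, for all sufficiently small $\eta\ne0$ there is a chain with entries in that neighborhood such that $w_j=(-1)^j\eta$ for $t\le t_1$ and $w_j=0$ for $t\ge t_2$.

For $N=0$, multiply $\eta$ by a cutoff function of $t$. For the induction step, take $t_1<t_1'<t_2'<t_2$. Let $(w_1,\dots,w_N)$ be a shorter chain for the data $t_1',t_2',-\eta$. Let $\theta(t)\ge0$ be smooth, equal to $1$ for $t\le t_1'$ and to $0$ for $t\ge t_2'$. Let $\beta\in C_c^\infty((t_1,t_2))$ be nonnegative and equal to $1$ near $[t_1',t_2']$. For $\kappa>0$ put
\[
w_0=w_1+\sgn(\eta)\Big((2|\eta|\theta+\kappa\beta)^2+2\int_0^y\mathcal{A}[w_1]\,dy'\Big)^{1/2}.
\]
For $t\notin[t_1',t_2']$ the root equals $2|\eta|\theta+\kappa\beta$. Where $\beta=1$, the radicand exceeds $\kappa^2/2$ once $w_1$ is small. So $w_0$ is smooth, completes the chain, and has the required values. For fixed $\kappa$, $w_0-\sgn(\eta)\kappa\beta\to0$ in $C^\infty$ as $\eta$ and $w_1$ tend to $0$. Choosing first $\kappa$, and then $w_1$ and $\eta$, proves the claim.

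Take such a chain with $t_1=\frac14$, $t_2=\frac12$ and $\eta>0$. Let $\psi\in C_c^\infty((-\frac14,\frac14))$ equal $e^{-1/t^2}\sin(1/t)$ near $0$. For small $\nu>0$ define $\Gamma_j$ by $\Gamma_j(0)=0$ and $\Gamma_j'=(-1)^j\eta+\nu\psi$. This is a frame, since $E_{\Gamma_j}=\mu\nu\psi'$. For $|t|\le\frac14$, redefine $w_N=\Gamma_N'(t)$ and, for $j=N-1,\dots,0$,
\[
w_j=w_{j+1}+(-1)^j\Big(\big(\Gamma_j'-w_{j+1}(t,\Gamma_j)\big)^2+2\int_{\Gamma_j(t)}^y\mathcal{A}[w_{j+1}]\,dy'\Big)^{1/2}.
\]
As $\nu\to0$, the radicands tend to $4\eta^2$ and the new functions tend to the old ones in $C^\infty$. Nothing changes for $t$ outside the support of $\psi$. We obtain a small chain with $w_j(t,\Gamma_j)=\Gamma_j'$ for $|t|\le\frac14$, and we may assume $|w_j|<\frac18$.

Finally, let $v_0=\chi w_0$, where $\chi$ is a fixed cutoff function supported in the interior of $Z$ and equal to $1$ on $[-\frac34,\frac34]^2$. All $v_j$ and $w_j$ vanish for $t\ge\frac12$. By uniqueness for \eqref{cons}, $v_j=w_j$ for $j\le N$ on $\{|t|\le\frac12,\ |y|\le\frac34-\frac18(\frac12-t)\}$. Hence $v_0$ is $N$-resonant.
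\end{proof}

\subsection{Nonconvergence of PI}\label{sec:main}
We say that a regular run has a \emph{gap} $M>0$ if there is a nonempty open set on which $V_k\ge V^*+M$ for all $k$.

\begin{theorem}\label{thm:main}
Consider \eqref{sys} with $n=2$ and $m=1$, under Assumption \ref{as}.
\begin{enumerate}
\item[(i)] If $\det(f,g)\equiv0$, every regular run satisfies $V_k-V^*\le2^{-k}(V_0-V^*)$.
\item[(ii)] Suppose $\det(f(\bar x),g(\bar x))\ne0$, and let $\mathcal{N}$ be a neighborhood of $\bar x$. For every $\varepsilon>0$ there is a regular run with a gap such that $u_0=u^*$ outside $\mathcal{N}$ and $\sup|u_0-u^*|<\varepsilon$.
\item[(iii)] In the setting of (ii), for every $M>0$ there is a regular run with gap $M$ such that $u_0=u^*$ outside $\mathcal{N}$.
\end{enumerate}
In (ii) and (iii), all the $u_k$ coincide with $u^*$ on a fixed neighborhood of the origin.
\end{theorem}

\begin{proof}
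To prove (i), write $g=\gamma F$ on $\R^2\setminus\{0\}$, where $F$ has no zero. The $k$-th closed loop is $a_kF$, with $a_k=1+\gamma e_k$. Global asymptotic stability forces $a_k$ to have no zero. It cannot be negative on $\R^2\setminus\{0\}$, for then $V^*$ would increase along the closed loop. So $a_k>0$, and $W_k$ is the integral of $e_k^2/a_k$ along the flow of $F$. By \eqref{err}, $e_{k+1}=\gamma e_k^2/(2a_k)$. Therefore
\[
a_{k+1}=\frac{a_k^2+1}{2a_k},\qquad
\frac{e_{k+1}^2}{a_{k+1}}=\frac{(a_k-1)^2}{2(a_k^2+1)}\,\frac{e_k^2}{a_k}\le\frac12\,\frac{e_k^2}{a_k},
\]
and $W_{k+1}\le W_k/2$.

For (ii) and (iii), we reduce \eqref{err} to \eqref{model}. The fields $F$ and $g$ are independent at $\bar x$. By the flow-box theorem, there are smooth functions $t,y$ near $\bar x$, vanishing at $\bar x$, with
\[
Dt\,g=0,\qquad Dy\,F=0,\qquad \alpha:=Dt\,F>0,\qquad \beta:=Dy\,g\ne0.
\]
They form a chart. After rescaling them, the square $Z$ lies in the chart and in $\mathcal{N}\setminus\{0\}$. Since $V^*$ decreases strictly along $F$, a further rescaling of $y$ makes the maximum of $V^*$ on the side $t=1$ smaller than its minimum on the side $t=-1$. An $F$-orbit can enter $Z$ only through $t=-1$ and leave only through $t=1$. Hence it never returns to $Z$ after leaving.

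Let $e_0$ be smooth and supported in $Z'=[-b',b']^2$, where $b'<1$. Let $\mathcal{O}$ be the set of points whose forward $F$-orbit misses $Z'$. This set is open and forward invariant under $F$. It contains the origin, and all points of $Z$ with $t>b'$ or $|y|>b'$.

We claim that every $u_k$ is admissible and that $e_k=0$ on $\mathcal{O}$. The policy $u_0$ is globally stabilizing: a trajectory that meets $Z'$ has $\dot t=\alpha>0$ and $|y|\le b'$ until it enters $\mathcal{O}$. Suppose $u_k$ is smooth and globally stabilizing, with $e_k=0$ on $\mathcal{O}$. Its trajectories enter $\mathcal{O}$ in locally bounded time and remain there. So $W_k$ is smooth and vanishes on $\mathcal{O}$, and $u_k$ is admissible. Then $e_{k+1}$ is smooth and vanishes on $\mathcal{O}$. Since $V_k\ge V^*$ is radially unbounded, $u_{k+1}$ is globally stabilizing by \eqref{improve}. This proves the claim.

On $Z$, put
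\[
v_k=\beta e_k/\alpha\in\cP,\qquad \mu=2\alpha/\beta^2.
\]
Along the $k$-th closed loop, $dy/dt=v_k$ and $e_k^2\,d\tau=\frac12\mu v_k^2\,dt$. Moreover, $W_k=0$ on the side $t=1$, and $e_{k+1}=-\frac12\beta\,\partial_yW_k$. Thus $(v_k,W_k)$ is exactly the iteration \eqref{model}.

Choose a frame with $\Gamma_0'(0)>0$ small. Let $v_0$ be $\Gamma_0'(t)$ times a cutoff function with values in $[0,1]$ and small support, equal to $1$ near $(0,0)$. Then $v_0$ is $0$-resonant and uniformly small, and $y_0<0$ immediately to the left of $t=0$. Proposition \ref{prop} with $N=0$ gives (ii).

For (iii), extend the germ of $\Gamma_0$ to a smooth function from $[-1,1]$ to $[-\frac34,\frac34]$ that equals $-\frac34$ on $I=[-1,-\frac12]$ and is constant near $t=1$. Let $v_0=\Gamma_0'(t)\chi(y)$, where $\chi\in C_c^\infty((-1,1))$ equals $1$ on $[-\frac34,\frac34]$. Then $y_0=\Gamma_0$. Proposition \ref{prop} with $b=\frac12$ gives the gap $\mu_0/32$ on $I\times[-\frac12,-\frac14]$. Replacing the coordinate $t$ by $t/\sigma$ with $0<\sigma<1$ shrinks $Z$, preserves the no-return property, and multiplies $\mu$ by $1/\sigma$. So $\mu_0$ can be made arbitrarily large before the frame is chosen.
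\end{proof}

\begin{corollary}\label{cor:LQ}
\begin{enumerate}
\item[(i)] Let $f=Ax$, $g=B$ and $q=x^TQx$, where $n\ge2$, $m=1$, $(A,B)$ is controllable and $Q>0$. There are regular runs with a gap for which $\sup|u_0-u^*|$ is arbitrarily small. There are also regular runs with arbitrarily large gaps.
\item[(ii)] Consider the LQ problem
\begin{align}
\dot x_1=-x_1,\qquad\dot x_2=u,\qquad q=2x_1^2+x_2^2,\label{LQex}
\end{align}
for which $V^*=|x|^2$ and $u^*=-x_2$. For every $r$ and every $\varepsilon>0$ there is a regular run with a gap such that $u_0-u^*$ is supported in $[-1,1]^2$ and $\|u_0-u^*\|_{C^r}<\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), write $F=A_*x$, with $A_*$ Hurwitz. The matrix $A_*^T$ has a two-dimensional real invariant subspace. So there are $H\in\R^{2\times n}$ of rank two and a Hurwitz matrix $A_0$ with $HA_*=A_0H$. The vector $B_0=HB$ is nonzero, since otherwise $HA_*^iB=0$ for all $i$, contrary to controllability. Let $A_0^TS+SA_0=-\kappa I$, with $\kappa>0$ so small that $|SB_0|^2<\kappa$. The planar problem with data
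\[
f=(A_0+B_0B_0^TS)\xi,\qquad g=B_0,\qquad q=\kappa|\xi|^2-(B_0^TS\xi)^2
\]
has $V^*=\xi^TS\xi$ and $F=A_0\xi$. Also $\det(f,g)=\det(A_0\xi,B_0)\not\equiv0$. Let $(e_k,W_k)$ be a run for it given by Theorem \ref{thm:main}(ii) or (iii).

In the original problem, set $u_k(x)=u^*(x)+e_k(Hx)$. Under this policy, $\xi=Hx$ follows the $k$-th planar closed loop. Since $e_k$ vanishes near $0$, the policy $u_k$ is admissible, with cost $V^*(x)+W_k(Hx)$. Finally $B^T\nabla(W_k\circ H)=(B_0^T\nabla W_k)\circ H$, so $(u_k)$ is a run of PI.

For (ii), we have $F=-x$. On $\{x_1>0\}$ take $t=1/(2x_1^2)-2$ and $y=x_2/x_1$. Then $\alpha=x_1^{-2}$ and $\beta=x_1^{-1}$, so $\mu\equiv2$. The square $Z$ corresponds to a subset of $[-1,1]^2$, and orbits do not return to it because $x_1$ is monotone. Apply Lemma \ref{lem:seed} with $N=2r$. Since $N$ is even, $y_N<0$ immediately to the left of $t=0$. Proposition \ref{prop} and the reduction in the proof of Theorem \ref{thm:main} complete the proof.
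\end{proof}

\begin{remark}
Part (ii) rules out local ISS in the $C^\infty$ topology. Start PI at the optimal policy, commit a single arbitrarily small smooth error, and perform all later steps exactly. The algorithm may never recover. This is consistent with \cite{Kleinman,PBJ}, where all policies are linear.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main}(i) also applies, on each half-line, when $n=m=1$. So two is the smallest dimension in which single-input PI can fail under Assumption \ref{as}. Counterexamples with several inputs are obtained by adjoining decoupled subsystems under their optimal policies.
\end{remark}

\begin{remark}
Value iteration is unaffected in these examples. The optimal cost over a horizon $T$ with terminal cost $V_0$ lies between $V^*$ and $V^*+W_0\circ\varphi_T$, where $\varphi$ is the flow of $F$. Since $W_0$ vanishes near the origin, this cost equals $V^*$ on any given compact set once $T$ is large.
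\end{remark}

\section{Robust PI for analytic policies}\label{sec:robust}

We now allow any $n$ and $m$, and consider the inexact iteration
\begin{align}
V_k=V^{u_k},\qquad u_{k+1}=-\tfrac12g^T\nabla V_k+\Delta_k,\label{inexact}
\end{align}
where $\Delta_k$ collects the errors of policy evaluation and policy improvement.

A Newton method that loses derivatives is classically treated on a shrinking sequence of complex domains \cite{Moser}. The constants then grow with $k$, which does not allow persistent errors. We work instead on one domain, with a weight that vanishes at its boundary. This device goes back to Nagumo; see \cite{Walter}. The closed loop moves away from the boundary, so integration along trajectories recovers the lost derivative.

\subsection{A transport estimate without loss}
Let $\Omega\subset\mathbb{C}^n$ be a bounded open set containing $0$. Let $F$ be a holomorphic vector field near $\overline\Omega$, with $F(0)=0$ and $DF(0)$ Hurwitz. We call $\Omega$ a \emph{trapping domain} if it comes with a real function $\omega$, smooth near $\overline\Omega$, such that $\omega>0$ in $\Omega$, $\omega=0$ on $\partial\Omega$, and the derivative of $\omega$ along $F$ is positive on $\overline\Omega\setminus\{0\}$. Let $\cH$ be the space of holomorphic maps $e$ on $\Omega$, scalar or vector valued, with $e(0)=0$ and
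\[
\|e\|:=\sup_\Omega\,\omega^{1/2}|De|<\infty.
\]

\begin{lemma}\label{lem:transport}
For each trapping domain there are $\varepsilon_0,\alpha,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] $|e(z)|\le C\|e\||z|$ for $e\in\cH$. Hence $\|e^T\hat e\|\le C\|e\|\|\hat e\|$, and multiplication by a function holomorphic near $\overline\Omega$ is bounded on $\cH$.
\item[(ii)] If $p\in\cH$ and $\|p\|\le\varepsilon_0$, then the flow $\varphi_\tau$ of $F+p$ maps $\Omega$ into itself for $\tau\ge0$, and $|\varphi_\tau(z)|\le Ce^{-\alpha\tau}|z|$.
\item[(iii)] If moreover $w\in\cH$ is scalar and $Dw(0)=0$, then $W=\int_0^\infty w\circ\varphi_\tau\,d\tau$ and $\nabla W$ belong to $\cH$, and $\|W\|+\|\nabla W\|\le C\|w\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing to an equivalent Hermitian norm, we may choose $\alpha>0$ and a closed ball $\mathcal{B}\subset\Omega$ centered at $0$ such that $\operatorname{Re}\langle\xi,DF(z)\xi\rangle\le-2\alpha|\xi|^2$ for $z\in\mathcal{B}$. Outside $\mathcal{B}$, the derivative of $\omega$ along $F$ is at least some $2\kappa>0$.

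Suppose first that $|Dp|\le\alpha$ on $\mathcal{B}$, and that the derivative of $\omega$ along $p$ has modulus at most $\kappa$ on $\Omega$. Then $\mathcal{B}$ is forward invariant under $X=F+p$, and the flow contracts there at rate $\alpha$. Outside $\mathcal{B}$, $\omega$ increases at rate at least $\kappa$. So each trajectory stays in $\Omega$, enters $\mathcal{B}$ by the time $\tau_0=\max_{\overline\Omega}\omega/\kappa$, and satisfies
\[
\omega(\varphi_\tau(z))\ge\min\{\omega(z)+\kappa\tau,\ \min\nolimits_{\mathcal{B}}\omega\}.
\]
This gives the conclusion of (ii), together with
\begin{align}
\int_0^\infty\frac{e^{-\alpha\tau}\,d\tau}{\omega(\varphi_\tau(z))^{1/2}}\le C,\qquad
\int_0^\infty\frac{e^{-\alpha\tau}\,d\tau}{\omega(\varphi_\tau(z))^{3/2}}\le\frac{C}{\omega(z)^{1/2}}.\label{int}
\end{align}
Take $p=0$ and write $e(z)=-\int_0^\infty(De\,F)(\varphi_\tau(z))\,d\tau$. The first bound in \eqref{int} gives (i). By (i), the two conditions on $p$ hold whenever $\|p\|$ is small enough. This proves (ii).

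To prove (iii), let $L$ bound $|D\omega|$ on $\overline\Omega$. The ball of radius $\omega(z)/(2L)$ about $z$ lies in $\Omega$, and $\omega\ge\omega(z)/2$ on it. Cauchy's estimate therefore gives
\[
|DX|\le C\omega^{-1/2},\qquad|D^2X|\le C\omega^{-3/2},\qquad|D^2w|\le C\|w\|\omega^{-3/2}.
\]
By \eqref{int}, $\int_0^{\tau_0}|DX(\varphi_\tau)|\,d\tau\le C$. Gronwall's inequality up to time $\tau_0$, and the contraction afterwards, yield $|D\varphi_\tau|\le Ce^{-\alpha\tau}$ on $\Omega$. The second variational equation gives
\[
D^2\varphi_\tau=\int_0^\tau D\varphi_{\tau-s}(\varphi_s)\,D^2X(\varphi_s)[D\varphi_s,D\varphi_s]\,ds,
\]
so $|D^2\varphi_\tau|\le Ce^{-\alpha\tau}\omega^{-1/2}$ by \eqref{int}. The integral defining $W$ converges uniformly by (i) and (ii). Hence $W$ is holomorphic and may be differentiated under the integral sign. Using \eqref{int} once more,
\begin{align*}
|DW|&\le\int_0^\infty|Dw(\varphi_\tau)||D\varphi_\tau|\,d\tau\le C\|w\|,\\
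|D^2W|&\le\int_0^\infty\big(|D^2w(\varphi_\tau)||D\varphi_\tau|^2+|Dw(\varphi_\tau)||D^2\varphi_\tau|\big)\,d\tau\le C\|w\|\,\omega^{-1/2}.
\end{align*}
Finally, $W(0)=0$ and $DW(0)=0$.
\end{proof}

\subsection{Input-to-state stability of PI}

\begin{theorem}\label{thm:iss}
Under Assumption \ref{as}, suppose that $f$, $g$ and $V^*$ are real analytic and that $DF(0)$ is Hurwitz. For every compact $K\subset\R^n$ there is a trapping domain $\Omega\supset K$, which can be chosen inside any given complex neighborhood of $\R^n$, and there are $\varepsilon,C>0$ with $C\varepsilon\le\frac12$, such that the following holds.

Let $e_0=u_0-u^*$ and all $\Delta_k$ belong to $\cH$ and be real at real points, with $\|e_0\|\le\varepsilon$ and $\|\Delta_k\|\le\varepsilon/2$. Then \eqref{inexact} is well defined on $\Omega\cap\R^n$, each $e_k=u_k-u^*$ belongs to $\cH$, and:
\begin{enumerate}
\item[(i)] Every $u_k$ leaves $\Omega\cap\R^n$ forward invariant and stabilizes the origin exponentially there, uniformly in $k$. Moreover, $0\le V_k-V^*\le C\|e_k\|^2$ on this set.
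\item[(ii)] $\|e_{k+1}\|\le C\|e_k\|^2+\|\Delta_k\|$, and
\[
\|e_k\|\le2^{-k}\|e_0\|+\sum_{j<k}2^{j+1-k}\|\Delta_j\|\le2^{-k}\|e_0\|+2\sup_j\|\Delta_j\|.
\]
\item[(iii)] If $\|\Delta_k\|\to0$, then $u_k\to u^*$ and $V_k\to V^*$ uniformly on $K$. If all $\Delta_k=0$, then $C\|e_k\|\le(C\|e_0\|)^{2^k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $f$, $g$ and $V^*$ holomorphically to a connected neighborhood of $\R^n$ inside the given one. The region of attraction of $0$ for the extended field $F$ contains $\R^n$. By the converse Lyapunov theorem \cite[Theorem 4.17]{Khalil}, this region carries a smooth positive definite function $U$ whose sublevel sets are compact and whose derivative along $F$ is negative away from $0$. For $s>\max_KU$, the set $\Omega=\{U<s\}$ with $\omega=s-U$ is a trapping domain containing $K$.

Let $e_k\in\cH$ be real at real points, and so small that $\|ge_k\|\le\varepsilon_0$. Apply Lemma \ref{lem:transport} with $p=ge_k$ and $w=e_k^Te_k$. By \eqref{square}, the resulting function $W$ equals $V_k-V^*$ on $\Omega\cap\R^n$. This gives (i) for this $k$. It also shows that $e_{k+1}=-\frac12g^T\nabla W+\Delta_k$ belongs to $\cH$, is real at real points, and satisfies $\|e_{k+1}\|\le C\|e_k\|^2+\|\Delta_k\|$.

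Choose $\varepsilon$ so small that $C\varepsilon\le\frac12$ and that $\|e\|\le\varepsilon$ implies $\|ge\|\le\varepsilon_0$. By induction,
\[
\|e_{k+1}\|\le\tfrac12\|e_k\|+\|\Delta_k\|\le\varepsilon\quad\text{for all }k.
\]
Parts (ii) and (iii) follow by iterating these inequalities.
\end{proof}

\begin{remark}
By Cauchy's estimate, $\|\Delta\|$ is bounded by a constant times the supremum of $|\Delta|$ on any fixed neighborhood of $\overline\Omega$ where $\Delta$ is holomorphic. Thus an ADP scheme with analytic approximators is robust if its errors are small on a \emph{complex} neighborhood of the operating region. Corollary \ref{cor:LQ}(ii) shows that, for general smooth errors, smallness of any finite number of real derivatives does not guarantee recovery.
\end{remark}

\section{An illustrative polynomial example}\label{sec:ex}

The initial policies of Section \ref{sec:fail} are specially constructed. Without Assumption \ref{as}, which is the setting of the convergence statement for viscosity solutions in \cite{Meng}, PI can fail from the most natural initial policy. Consider
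\begin{align}
\dot x_1=-(1+x_2^{2N})x_1,\qquad\dot x_2=u,\qquad q=2x_1^2+x_2^2.\label{poly}
\end{align}
Its linearization is \eqref{LQex}. We start PI from the optimal policy of the linearization, $u_0=-x_2$.

\begin{proposition}
For all large integers $N$, this run is regular. On a neighborhood of $(100,0)$ we have $V_k>9000$ for all $k$, while the globally stabilizing linear policy $u=x_1-x_2$ has cost less than $4000$.
\end{proposition}

\begin{proof}
The function $\omega=1-|z_1|^2/101^2-4|z_2|^2$ defines a trapping domain $\Omega=\{\omega>0\}$ for $F=-z$. Since $|z_2|<\frac12$ on $\Omega$,
\[
\varepsilon_N:=\|z_1z_2^{2N}\|+\|2z_1^2z_2^{2N}\|\to0\quad\text{as }N\to\infty.
\]
Put $e_k=u_k+x_2$. The $k$-th closed loop is $F+p$, with $p=(-x_1x_2^{2N},e_k)^T$. Along it,
\[
\frac{d}{d\tau}|x|^2+q+u_k^2=e_k^2-2x_1^2x_2^{2N}=:w.
\]
As long as $\|e_k\|$ and $\varepsilon_N$ are small, Lemma \ref{lem:transport} shows that $V_k-|x|^2$ extends from $\Omega\cap\R^2$ to an element $W_k$ of $\cH$, with
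\[
\|W_k\|+\|e_{k+1}\|\le C(\|e_k\|^2+\varepsilon_N).
\]
Here $C$ does not depend on $N$ or $k$. Since $e_0=0$, induction gives $\|W_k\|+\|e_{k+1}\|\le2C\varepsilon_N$ for all $k$ when $N$ is large. Hence $V_k>9000$ on a fixed neighborhood of $(100,0)$.

The same induction shows that the run is regular. The policy $u_0$ is globally stabilizing. If $u_k$ is smooth and globally stabilizing, then every trajectory enters $\Omega\cap\R^2$, where $V_k$ is smooth, so $V_k$ is smooth everywhere. Since $|d(x_2^2)/d\tau|\le x_2^2+u^2$, we have $x_2(\tau)^2\le V_k(x)$ along the trajectory from $x$. So $x_1$ decays at rate at most $1+V_k(x)^N$, which gives $V_k(x)(1+V_k(x)^N)\ge x_1^2$. Thus $V_k$ is radially unbounded, and $u_{k+1}$ is globally stabilizing by \eqref{improve}.

Under $u=x_1-x_2$ we have $q+u^2=3x_1^2-d(x_2^2)/d\tau$. The cost is $x_2(0)^2+3\int_0^\infty x_1^2\,d\tau$, which is continuous in the initial state. Start from $(100,0)$, and suppose that $x_1>20$ on $[0,0.1]$. Then $x_2\ge20(1-e^{-\tau})>1.1$ on $[0.06,0.1]$. This gives $x_1(0.1)\le100\exp(-0.04\cdot1.1^{2N})$, a contradiction for large $N$. Since $x_1$ is decreasing, $x_1(0.1)\le20$. The cost is therefore at most $3(0.1\cdot100^2+20^2/2)=3600$.
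\end{proof}

\section{Summary and future work}

Stability and monotone improvement of the iterates do not imply that continuous-time PI finds the optimum. Over smooth policies, PI has nonconvergent runs in every nondegenerate planar single-input problem with a smooth HJB solution, and in every controllable single-input LQ problem of dimension at least two. It need not even converge locally. Over analytic policies, PI is locally quadratically convergent and ISS, which gives a nonlinear form of the robust PI asked for in \cite{BJ}. The following questions are not settled here.
\begin{itemize}
\item {\it Large analytic initial errors.} Theorem \ref{thm:iss} is semiglobal in the state but local in the policy. Under its hypotheses, does every regular run with an analytic initial policy converge?
\item {\it Other systems.} The reduction in Section \ref{sec:main} uses a coordinate on which the input has no direct effect, and a single transversal coordinate. Fully actuated systems and general nonlinear systems with $n\ge3$ need a further argument.
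\item {\it Typical behavior.} Is the set of smooth initial policies from which PI fails dense, or negligible, in the $C^\infty$ topology?
\end{itemize}

\end{document}
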